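\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\usepackage[margin=2.41cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbR{\mathbb{R}}
\def\bbC{\mathbb{C}}
\def\bbQ{\mathbb{Q}}
\def\Loc{\mathbf{Loc}_m}
\def\Dia{\mathbf{Dia}}
\def\Ch{\mathbf{Ch}}
\def\Alg{\mathbf{Alg}}
\def\Fun{\mathbf{Fun}}
\def\TFT{\mathbf{TFT}_m}
\def\A{\mathcal{A}}
\def\O{\mathcal{O}}
\def\Z{\mathcal{Z}}
\def\D{\mathcal{D}}
\def\Pm{\mathsf{P}_m}
\def\Dm{\mathsf{D}_m}
\def\tP{\mathsf{tP}}
\def\St{\mathsf{St}}
\def\Emb{\mathsf{Emb}}
\def\Lie{\mathrm{Lie}}
\def\SO{\mathrm{SO}}
\def\Sym{\mathrm{Sym}}
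\def\Conf{\mathrm{Conf}}
\def\Free{\mathrm{Free}}
\def\Tot{\mathrm{Tot}}
\def\Tr{\mathrm{Tr}}
\def\rce{\mathrm{rce}}
\def\id{\mathrm{id}}
\def\dd{\mathrm{d}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand\und[1]{\underline{#1}}
\def\sk{\vspace{2mm}}

\title{Quantization of Lorentzian topological field theories:\\ a generally covariant formality theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We classify and quantize the topological field theories, valued in cochain complexes, on the category of globally hyperbolic Lorentzian manifolds of any dimension $m\geq 2$. Their $\infty$-category does not depend on $\hbar$: it is equivalent to that of local systems of $\Pm$-algebras on the classifying space of diamonds. Hence every classical topological theory, for instance non-abelian Chern-Simons theory, has a functorial deformation quantization on all spacetimes at once, which satisfies Einstein causality and the time-slice axiom. No anomaly can occur. We also prove that, given additivity, descent and the time-slice axiom, a theory is topological precisely when its relative Cauchy evolution on diamonds is trivial. This holds whenever it has finitely many local degrees of freedom.
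\end{abstract}

\paragraph*{Keywords:} algebraic quantum field theories, topological field theories, deformation quantization, formality, globally hyperbolic Lorentzian manifolds, relative Cauchy evolution.
\vspace{-2mm}

\paragraph*{MSC 2020:} 81T05, 81T45, 81T70, 53D55, 18M75.

\tableofcontents

\section{\label{sec:intro}Introduction and summary}
A locally covariant algebraic quantum field theory (AQFT) \cite{BFV} assigns an algebra of observables to each globally hyperbolic spacetime, subject to Einstein causality and the time-slice axiom. For gauge theories the algebras are differential graded and the time-slice axiom holds up to quasi-isomorphism \cite{BSW2}. The classical counterpart is a functor to differential graded Poisson algebras. The quantization problem asks for a deformation of such a functor to an AQFT, on all spacetimes simultaneously.
\sk

Benini, Musante and Schenkel \cite{BMS} solve this problem for free BV theories, such as linear Chern-Simons theory. They use a Moyal-Weyl product and identify the result with BV quantization as a time-orderable prefactorization algebra. (The two frameworks are compared axiomatically in \cite{BPS,BCGS}.) For non-linear gauge theories there are the perturbative constructions of \cite{Hol,FR}, which depend on the cancellation of anomalies in each model. We are not aware of a model-independent result that plays the role of Kontsevich's formality theorem \cite{Kon03}, which quantizes every Poisson manifold and classifies its quantizations.
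\sk

This paper proves such a theorem for topological theories. Call a spacetime a {\it diamond} if its Cauchy surfaces are diffeomorphic to $\bbR^{m-1}$, and let $B_m$ be the classifying space of the category of diamonds. A theory is {\it topological} if embeddings between diamonds induce quasi-isomorphisms and it satisfies descent, i.e.\ it is determined by its values on diamonds. It need not be independent of the metric. Let $k$ be a commutative $\bbR$-algebra and $\hbar\in k$. Our main result, Theorem~\ref{th:main}, is an equivalence of $\infty$-categories
\begin{equation}\label{eqn:intro}
\TFT(k,\hbar)\;\simeq\;\Fun\big(B_m,\Alg_{\Pm}(k)\big)\quad,\qquad m\geq 2\quad.
\end{equation}
On the left are the topological theories, which are classical for $\hbar=0$ and AQFTs for $\hbar$ invertible. On the right are local systems of commutative algebras with a Poisson bracket of degree $1-m$. The right-hand side does not involve $\hbar$. It follows that every classical topological theory has a quantization, that quantizations correspond to classical deformations, and that every topological AQFT comes from a unique classical theory, see Corollary~\ref{cor:quant}. Constant local systems give the AKSZ models \cite{AKSZ}. In particular, perturbative non-abelian Chern-Simons theory, BF theory and the Poisson sigma model define strict functors from spacetimes to differential graded algebras that satisfy Einstein causality and the time-slice axiom.
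\sk

The scope of this result is explained by Theorem~\ref{th:rce}. For any additive theory with the time-slice axiom, embeddings between diamonds induce injective maps on cohomology. These maps are bijective if and only if the relative Cauchy evolution on diamonds is trivial, which is the algebraic form of a vanishing stress-energy tensor. They are bijective, in particular, if the cohomology on diamonds is finitely generated. Thus \eqref{eqn:intro} quantizes every additive classical theory with descent and time-slice that has finitely many local degrees of freedom.
\sk

On flat space the underlying mechanism is well known. Locally constant prefactorization algebras on $\bbR^m$ are algebras over the little disks operad \cite{HA}, this operad is formal \cite{Kon99,Tam,LV}, and formality quantizes shifted Poisson structures \cite{CPTVV}. The passage between shifted and unshifted brackets is the Poisson additivity theorem of Rozenblyum and Safronov \cite{Saf}. Little disks operads were obtained from double cones in Minkowski spacetime in \cite{BCS}; see \cite{ACP} for related operadic localizations. Factorization homology extends the quantization to stably framed manifolds \cite{FGK}. Without a framing one meets the {\it framing anomaly}, which is studied for AKSZ theories in \cite{EG}. Its source is the action of $\SO(m)$ on the little disks operad. Khoroshkin and Willwacher \cite{KW} computed this action over $\bbR$ and showed that it is non-trivial; see \cite{CDIW} for the consequences on a single closed manifold. Their computation is our main external input. What we add is the identification of the Lorentzian operads, classical and quantum, with twisted little disks operads, and the proof that the twist disappears coherently over the whole category of spacetimes.
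\sk

The proof of \eqref{eqn:intro} has three steps. In the first step, in Subsection~\ref{subsec:disks}, we show that the AQFT operad acts on topological theories through the little $m$-disks operad, twisted by the tangent bundle over $B_m$. In the second step, in Subsection~\ref{subsec:anomaly}, we trivialize the twist. For even $m$ it is governed by the Euler class, which the time-orientation kills. For odd $m$ it is governed by the top Pontryagin class, which the Levi-Civita connection kills. The latter argument is Pasternack's \cite{Pas} from the theory of Riemannian foliations, and for $m=3$ it is a form of Witten's gravitational Chern-Simons counterterm \cite{Wit}. The signature matters: for even $m$ the Riemannian analog of this step is false. In the last step, in Subsection~\ref{subsec:quant}, we restore $\hbar$ by showing that the Poincar\'e-Birkhoff-Witt filtration of the AQFT operad becomes a Postnikov filtration. Our quantization is homotopy-theoretic. We do not compare it with Feynman diagram expansions, and we do not treat $\ast$-involutions or states.
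\sk

The paper is organized as follows. Section~\ref{sec:prelim} fixes conventions and states the results that we import. Section~\ref{sec:top} studies causal configuration spaces, deduces the time-slice axiom for topological theories and proves their characterization by relative Cauchy evolution. Section~\ref{sec:formality} carries out the three steps above and ends with examples. Appendix~\ref{app:loc} proves a general statement about locally constant operad algebras.


\section{\label{sec:prelim}Preliminaries}

\subsection{Operads and little disks}
We fix $m\geq 2$. Throughout, $k$ is a commutative $\bbR$-algebra and $\Ch_k$ is the category of cochain complexes of $k$-modules. Tensor products, colimits, coends and Kan extensions of complexes and of algebras are derived. We write $C(-)$ for real singular chains, placed in non-positive degrees.
\sk

Operads are symmetric and may have colors and operations of arity zero. For a dg operad $\O$, we denote by $\Alg_\O$ the $\infty$-category presented by the projective model structure on strict $\O$-algebras. The same convention applies to $\infty$-categories of operads, which are themselves algebras over a colored operad. These agree with the corresponding $\infty$-categories of homotopy-coherent algebras \cite{Hin,PS}. Forgetful functors detect equivalences and preserve geometric realizations, and every algebra is the realization of its bar resolution. A functor on a small category $\mathbf{C}$ is {\it locally constant} if it sends all morphisms to equivalences. Such functors are the local systems on the classifying space $|\mathbf{C}|$.
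\sk

Let $\Dm$ be the little $m$-disks operad, with $\Dm(0)$ a point. Its real homology is the operad $\Pm$ of unital commutative algebras with a Poisson bracket of degree $1-m$. The rotation action turns $C(\Dm)$ into a local system $\D$ of dg operads on $B\SO(m)$. We define a class $\theta\in H^\bullet(B\SO(m);\bbR)$ and a subgroup $K\subset \SO(m)$ as follows:
\begin{itemize}
\item for $m$ even, $\theta$ is the Euler class and $K:=\SO(m-1)$;
\item for $m$ odd, $\theta$ is the top Pontryagin class, of degree $2m-2$, and $K:=\SO(m-2)$.
\end{itemize}
In both cases $H^\bullet(BK;\bbR)$ is a polynomial algebra on Pontryagin classes $p_i$, and $H^\bullet(B\SO(m);\bbR)$ is a polynomial algebra on the same $p_i$ and $\theta$. Restriction to $BK$ sends $\theta$ to zero.

\begin{theo}[Khoroshkin-Willwacher]\label{th:KW}
The restriction of $\D$ to $BK$ is equivalent to the constant local system with value $\Pm$.
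\end{theo}
\begin{proof}
We explain how this follows from the literature. The dg operad $C(\Dm)$ is formal, including arity zero \cite{Kon99,Tam,LV,Fre}. This settles $m=2$, where $K$ is trivial. For $m\geq 3$ it remains to see that the action map $BK\to B\mathrm{Aut}(\Dm^\bbQ)$ on the rationalized operad is null-homotopic. Omitting arity zero does not change the space $\mathrm{Aut}(\Dm^\bbQ)$ \cite{HKK}.

Without arity zero, the action of $\SO(m)$ is encoded by a Maurer-Cartan element $z$ of $\mathsf{GC}^2_m\,\widehat\otimes\, H^\bullet(B\SO(m);\bbQ)$, where $\mathsf{GC}^2_m$ is Kontsevich's graph complex. By \cite[Section~1 and Theorem~1.1]{KW}, over $\bbR$ the element $z$ is gauge equivalent to an explicit element that is divisible by $\theta$. So $z|_{BK}$ is gauge trivial over $\bbR$. The Lie algebra is the product of its components of loop order $\geq 1$, and its differential preserves loop order. Hence gauge triviality amounts to the successive vanishing of the cohomology classes of the terms of lowest loop order. This condition does not depend on the field, so $z|_{BK}$ is gauge trivial over $\bbQ$. (For odd $m$ see also \cite[Theorem~G]{KK}.)
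\end{proof}

\subsection{Lorentzian geometry}
Let $\Loc$ be (a small model of) the category of oriented and time-oriented globally hyperbolic Lorentzian $m$-manifolds. Its morphisms are the isometric embeddings that preserve both orientations and have open, causally convex image. A morphism is {\it Cauchy} if its image contains a Cauchy surface of the target. Two morphisms to $N$ are {\it causally disjoint} if no causal curve in $N$ joins their images. We write $J^\pm$ for causal futures and pasts. The Cauchy development $D(V)=D_M(V)$ is the set of points $p\in M$ such that every inextendible causal curve through $p$ meets $V$. From now on Cauchy surfaces are smooth and spacelike. We use the following facts, see \cite{ONeill,BS05,BS06}.
\begin{enumerate}[label=(G\arabic*)]
\item Every Cauchy surface $\Sigma$ of $M$ is the level $t=0$ of a splitting $M\cong\bbR\times\Sigma$, with metric $g=-\beta\,\dd t^2+g_t$, all of whose levels are Cauchy surfaces.
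\item The causal relation is closed. For $V\subseteq\Sigma$ open, $D(V)$ is open and causally convex, and has $V$ as a Cauchy surface.
\item Every compact, spacelike and acausal hypersurface with boundary lies in a Cauchy surface.
\end{enumerate}

\begin{defi}
A {\it diamond} is an object of $\Loc$ whose Cauchy surfaces are diffeomorphic to $\bbR^{m-1}$. We denote by $j:\Dia\subset\Loc$ the full subcategory of diamonds and put $B_m:=|\Dia|$.
\end{defi}

For $M\in\Loc$, the slice category $\Dia_{/M}$ is equivalent to the poset $\Dia(M)$ of causally convex open subsets of $M$ that are diamonds. Developments of small balls show that $\Dia(M)$ is a basis for the topology of $M$.
\sk

Every diamond is diffeomorphic to the open unit ball, and the monoid of orientation-preserving self-embeddings of the ball is equivalent to $\SO(m)$. Choosing an oriented diffeomorphism for each diamond therefore gives a map
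\begin{equation}\label{eqn:tau}
\tau:B_m\longrightarrow B\SO(m)\quad.
\end{equation}
The space of oriented embeddings of the ball into a diamond $N$ is naturally equivalent to the oriented frame bundle of $N$. So, under the equivalence $\hocolim_{N\in\Dia}N\simeq B_m$, the map $\tau$ classifies the vector bundle $\hocolim_{N\in\Dia} TN$.

\subsection{Classical and quantum field theories}
Let $\hbar\in k$. A {\it BD-algebra} over $(k,\hbar)$ is an object of $\Ch_k$ with a unital associative product and a Lie bracket of degree $0$. The bracket is required to be a derivation of the product and to satisfy
\begin{equation}
a\,b-(-1)^{|a||b|}\,b\,a=\hbar\,\{a,b\}\quad.
\end{equation}
(We absorb the usual factor $\mathrm{i}$ into $\hbar$.)

\begin{defi}\label{defi:theory}
A {\it field theory} over $(k,\hbar)$ is a functor $\A$ from $\Loc$ to BD-algebras such that $\{\A(f_1)a,\A(f_2)b\}=0$ whenever $f_1$ and $f_2$ are causally disjoint. Field theories on $\Dia$ are defined in the same way. We say that $\A$ satisfies the {\it time-slice axiom} if it sends Cauchy morphisms to quasi-isomorphisms. It is {\it additive} if $H^\bullet(\A(M))=\colim_U H^\bullet(\A(U))$ for all $M$, where $U$ runs over the directed set of relatively compact, causally convex open subsets of $M$.
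\end{defi}

For $\hbar=0$ these are the {\it classical} field theories of \cite{BrS}. For $\hbar$ invertible a BD-algebra is just an associative algebra, and the condition on brackets is Einstein causality. A theory over $(\bbC,1)$ with the time-slice axiom is thus exactly an AQFT in the sense of \cite{BMS}.
\sk

Field theories are the algebras over an operad $\O^\hbar$ \cite{BSW1,BrS}, which we describe over $\bbR[\hbar]$. For a graph $G$ on $\{1,\dots,n\}$, let $\mathfrak{l}_G$ be the real Lie algebra with generators $x_1,\dots,x_n$ and relations $[x_i,x_j]=0$ whenever $ij$ is not an edge. The free BD-algebra on $\mathfrak{l}_G$ is its enveloping algebra, with relations $xy-yx=\hbar\,[x,y]$. Let $\Lie(G)$ and $\O^\hbar(G)$ be the parts of $\mathfrak{l}_G$ and of this algebra that are linear in each $x_i$. Both are contravariant functors on the poset of graphs, ordered by inclusion. For a tuple $\und f=(f_i:M_i\to N)_{i=1}^n$, let $G(\und f)$ be the graph in which $ij$ is an edge unless $f_i$ and $f_j$ are causally disjoint. Then
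\begin{equation}
\O^\hbar(M_1,\dots,M_n;N)=\bigoplus_{\und f}\O^\hbar(G(\und f))\quad,
\end{equation}
and operations compose by substitution. We write $\O^0$ and $\O^1$ for the specializations at $\hbar=0$ and $\hbar=1$.
\sk

We give the product {\it weight} $0$, the bracket weight $1$ and $\hbar$ weight $-1$. The Poincar\'e-Birkhoff-Witt symmetrization map gives weight-preserving isomorphisms of modules
\begin{equation}\label{eqn:PBW}
\O^\hbar(G)\cong\O^0(G)\otimes\bbR[\hbar]\quad,\qquad \O^0(G)\cong\bigoplus_{\pi}\;\bigotimes_{S\in\pi}\Lie(G|_S)\quad,
\end{equation}
which are natural in $G$ and compatible with relabelings. Here $\pi$ runs over the partitions of $\{1,\dots,n\}$, and a partition with $n-w$ blocks contributes in weight $w$. The space $\O^1(G)$ has a basis given by the total orders on $\{1,\dots,n\}$, two orders being identified if they agree on all edges of $G$.
\sk

The restriction $j^\ast$ from theories on $\Loc$ to theories on $\Dia$ has a left adjoint $j_!$. This is the derived operadic form of Fredenhagen's universal algebra, see \cite{BSW2}.

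\begin{defi}\label{defi:top}
A field theory $\A$ satisfies {\it descent} if $j_!j^\ast\A\to\A$ is an equivalence. It is {\it topological} if, in addition, $j^\ast\A$ is locally constant. We denote by $\TFT(k,\hbar)$ the $\infty$-category of topological field theories over $(k,\hbar)$.
\end{defi}


\section{\label{sec:top}Topological field theories}

\subsection{Causal configuration spaces}
Let $M\in\Loc$ and let $R$ be a set of pairs $(i,j)$ of distinct elements of $\{1,\dots,n\}$. We define an open subset of $M^n$ and a downward closed subposet of $\Dia(M)^n$ by
\begin{subequations}
\begin{align}
Z_R(M)&:=\{\und x\,:\,x_j\notin J^+(x_i)\text{ for all }(i,j)\in R\}\quad,\\
\Z_R(M)&:=\{\und U\,:\,U_j\cap J^+(U_i)=\emptyset\text{ for all }(i,j)\in R\}\quad.
\end{align}
\end{subequations}
Put $R^s:=\{(i,j)\in R:(j,i)\in R\}$. If $R$ consists of all non-edges of a graph $G$, in both directions, we write $Z_G$ and $\Z_G$. Thus $\und U\in\Z_G(M)$ means $G(\und U)\subseteq G$. A total order is regarded as the set of pairs $(i,j)$ with $i$ before $j$.

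\begin{lem}\label{lem:conf}
\begin{enumerate}[label=(\alph*)]
\item Let $\Z$ be a union of posets $\Z_R(M)$, and $Z$ the union of the corresponding $Z_R(M)$. Then the maps $|\Z|\leftarrow\hocolim_{\und U\in\Z}\prod_iU_i\to Z$ are weak equivalences.
\item If $R$ contains a total order, the inclusion $Z_R(M)\subseteq Z_{R^s}(M)$ is a homotopy equivalence.
\item For each Cauchy surface $\Sigma$, there is a deformation retraction of $M^n$ onto $\Sigma^n$ that preserves $Z_G(M)$ for all graphs $G$.
\item If $f:M\to N$ is Cauchy, or a morphism of diamonds, then $Z_G(M)\to Z_G(N)$ is a homotopy equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
For item (a), the left map is an equivalence because diamonds are contractible. For $\und x\in Z$, the poset of those $\und U\in\Z$ that contain $\und x$ is non-empty and downward directed, since diamonds form a basis and $Z_R(M)$ is open. So the right map is an equivalence by \cite[Theorem~A.3.1]{HA}.
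\sk

For items (b) and (c), choose a splitting (G1) and write $x_i=(t_i,y_i)$. Vertical lines are timelike. Hence $Z_R(M)$ projects to
\begin{equation}
Y:=\{\und y\in\Sigma^n: y_i\neq y_j\text{ for all }(i,j)\in R^s\}\quad,
\end{equation}
and the condition $x_j\notin J^+(x_i)$ survives if we increase $t_i$ or decrease $t_j$. It follows that the fiber of $Z_R(M)$ over $\und y$ is a subset of $\bbR^n$ that is closed under componentwise minimum and maximum.

Suppose that $\gamma:\bbR\times Y\to\bbR^n$ is continuous, that $\gamma(c,\und y)$ lies in the fiber over $\und y$, and that $\gamma_i(c,\und y)-c$ is bounded. Then
\begin{equation}\label{eqn:clamp}
\und t\longmapsto\max\big(\gamma(-c,\und y),\min(\und t,\gamma(c,\und y))\big)\quad,\qquad c\in[0,\infty]\quad,
\end{equation}
is a fiberwise homotopy between the section $\gamma(0,-)$ and the identity. So $Z_R(M)\to Y$ is a homotopy equivalence.

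If $R=R^s$ we may take $\gamma_i=c$. Then \eqref{eqn:clamp} is defined on all of $M^n$ and does not depend on $R$, which proves (c). In the situation of (b), choose numbers $r_i$ that decrease strictly along the total order and put $\gamma_i=c+\epsilon\, r_i$. The conditions from $R\setminus R^s$ hold for all $\epsilon>0$, because $t_j<t_i$ for these pairs. The conditions from $R^s$ hold for all small $\epsilon$, locally uniformly in $(c,\und y)$. A partition of unity gives a suitable continuous $\epsilon:\bbR\times Y\to(0,1]$. Thus $Z_R(M)$ and $Z_{R^s}(M)$ both project to $Y$ by homotopy equivalences.
\sk

For item (d), let $\Sigma_M$ be a Cauchy surface of $M$. If $f$ is Cauchy, then $f(\Sigma_M)$ is a Cauchy surface of $N$ and (c) applies. In general $f(\Sigma_M)$ is spacelike and acausal, so its vertical projection to a Cauchy surface $\Sigma_N$ is an open embedding. This embedding induces the map in question, after passing to the spaces $Y$. For diamonds it is an embedding $\bbR^{m-1}\to\bbR^{m-1}$, hence isotopic through embeddings to a diffeomorphism.
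\end{proof}

Let $F$ be a contravariant functor from graphs on $\{1,\dots,n\}$ to real vector spaces, and let $X:\Dia\to\Ch_k$ be a functor. We define a functor of $M\in\Loc$ by the coend
\begin{equation}
F\langle M;X\rangle:=F(G(\und U))\;\otimes_{\und U\in\Dia(M)^n}\;\big(X(U_1)\otimes\cdots\otimes X(U_n)\big)\quad.
\end{equation}
A locally constant $X$ defines a local system on $M\simeq|\Dia(M)|$, which we also denote by $X$. We write $\Lie(n)$ for the value of $\Lie$ on the complete graph.

\begin{lem}\label{lem:coend}
Let $X$ be locally constant.
\begin{enumerate}[label=(\alph*)]
\item The functor $F\langle-;X\rangle$ is additive, satisfies the time-slice axiom and is locally constant on $\Dia$.
\item For $n\geq1$ and each Cauchy surface $\Sigma$ of $M$, there is an equivalence
\begin{equation}\label{eqn:Thom}
\Lie\langle M;X\rangle\simeq\Lie(n)\otimes C(\Sigma;X^{\otimes n})[(n-1)(m-1)]\quad.
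\end{equation}
\item The map $\colim_{U\in\Dia(M)}\Lie\langle U;X\rangle\to\Lie\langle M;X\rangle$ is an equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
Let $F_G$ be the representable functor, which is $\bbR$ on subgraphs of $G$ and zero elsewhere. Then $F_G\langle M;X\rangle$ is the colimit of $X^{\boxtimes n}$ over $\Z_G(M)$. By Lemma~\ref{lem:conf}~(a) this is $C(Z_G(M);X^{\boxtimes n})$. Item (a) for $F_G$ follows from Lemma~\ref{lem:conf}~(d), and from the fact that $Z_G(M)$ is the directed union of the open sets $Z_G(U)$ with $U$ relatively compact. The poset of graphs is finite, so every $F$ has a finite resolution by sums of representables. This proves (a).
\sk

For item (b), let $\delta_G$ be the quotient of $F_G$ that is $\bbR$ at $G$ and zero elsewhere. By Lemma~\ref{lem:conf}~(a), $\delta_G\langle M;X\rangle$ computes the homology of the pair $(Z_G,\bigcup_{G'\subsetneq G}Z_{G'})$ with coefficients in $X^{\boxtimes n}$. By Lemma~\ref{lem:conf}~(c) we may intersect this pair with $\Sigma^n$. Points of $\Sigma$ are causally related only if they are equal, so the causal relations among the entries of $\und y\in\Sigma^n$ form a disjoint union of complete graphs. If $G$ is connected and not complete, the two members of the pair therefore coincide on $\Sigma^n$, and $\delta_G\langle M;X\rangle\simeq0$. If $G$ is complete, the pair becomes $(\Sigma^n,\Sigma^n\setminus\Delta)$, with $\Delta$ the small diagonal.

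Now $\Lie(G)=0$ for disconnected $G$, because $\mathfrak{l}_G$ is then a product. So the projection of the functor $\Lie$ to its value on the complete graph has a kernel which is filtered by copies of $\delta_G$ with $G$ connected and not complete. We obtain
\begin{equation}
\Lie\langle M;X\rangle\simeq\Lie(n)\otimes C(\Sigma^n,\Sigma^n\setminus\Delta;X^{\boxtimes n})\quad.
\end{equation}
The normal bundle of $\Delta$ is oriented and has rank $(n-1)(m-1)$, so the Thom isomorphism gives \eqref{eqn:Thom}.
\sk

For item (c), apply (b) to $D(V)$, for $V\subseteq\Sigma$ open. The resulting equivalences are natural in $V$, since they are induced by the inclusions $V^n\subset D(V)^n$ and by restricting a single Thom class. The right-hand side of \eqref{eqn:Thom} is the colimit of its values on the open balls $V\subseteq \Sigma$, again by \cite[Theorem~A.3.1]{HA}. The functor $V\mapsto D(V)$ from open balls to $\Dia(M)$ is a weak equivalence on classifying spaces, because it models $\Sigma\subset M$. Since $\Lie\langle-;X\rangle$ is locally constant on $\Dia(M)$, the colimits over the two posets agree.
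\end{proof}

\subsection{Descent and the time-slice axiom}
The next result reduces the study of topological theories to diamonds. It also shows that descent for classical theories is the usual cosheaf condition, which does not involve the Poisson bracket.

\begin{propo}\label{propo:ext}
\begin{enumerate}[label=(\alph*)]
\item Restriction $j^\ast$ is an equivalence from $\TFT(k,\hbar)$ to the $\infty$-category of locally constant field theories on $\Dia$.
\item Topological field theories are additive and satisfy the time-slice axiom.
\item Let $\A$ be a classical theory such that $j^\ast\A$ is locally constant. Then $\A$ satisfies descent if and only if $\colim_{U\in\Dia(M)}\A(U)\to\A(M)$ is an equivalence for all $M$, with the colimit taken in commutative dg algebras.
\end{enumerate}
\end{propo}
\begin{proof}
Let $\Free(X)$ be the free field theory on $\Dia$ generated by $X:\Dia\to\Ch_k$. By \eqref{eqn:PBW} we have, naturally in $M\in\Loc$, an equivalence of complexes
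\begin{equation}\label{eqn:free}
\big(j_!\Free(X)\big)(M)\simeq\bigoplus_{n\geq0}\O^0\langle M;X\rangle_{\Sigma_n}\quad,
\end{equation}
where the $n$-th summand uses graphs on $n$ vertices. For a diamond $M$, the right-hand side is also the formula for $\Free(X)(M)$. So $\id\to j^\ast j_!$ is an equivalence on free theories, and hence on all theories by bar resolutions. This proves (a).
\sk

If $X$ is locally constant, so is $\Free(X)$, by Lemma~\ref{lem:coend}~(a). The bar resolution of a locally constant theory thus consists of free theories on locally constant functors. For these, (b) follows from \eqref{eqn:free} and Lemma~\ref{lem:coend}~(a), and both properties pass to geometric realizations.
\sk

For (c) we must show that $\colim_{U}\A(U)\to(j_!j^\ast\A)(M)$ is an equivalence. Both sides commute with geometric realizations, so we may assume $j^\ast\A=\Free(X)$ with $X$ locally constant. By \eqref{eqn:PBW}, the commutative algebra \eqref{eqn:free} is $\Sym\big(\bigoplus_{n\geq1}\Lie\langle M;X\rangle_{\Sigma_n}\big)$. The functor $\Sym$ preserves colimits, so the claim follows from Lemma~\ref{lem:coend}~(c).
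\end{proof}

\subsection{Relative Cauchy evolution}
We now characterize local constancy in physical terms. This subsection is not needed for Theorem~\ref{th:main}. Let $h:\Loc\to\mathbf{Set}$ send Cauchy morphisms to bijections. Let $M'$ be a globally hyperbolic spacetime obtained by changing the metric of $M$ on a compact set $S$. The regions $M^\pm:=M\setminus J^\mp(S)$ embed by Cauchy morphisms into both $M$ and $M'$. The {\it relative Cauchy evolution} \cite{BFV,FV} is the composite bijection
\begin{equation}
\rce:h(M)\cong h(M^+)\cong h(M')\cong h(M^-)\cong h(M)\quad.
\end{equation}
It is unchanged if we shrink $M^\pm$ to smaller regions that still embed by Cauchy morphisms.

\begin{theo}\label{th:rce}
Let $\A$ be an additive field theory that satisfies the time-slice axiom, and put $h:=H^\bullet(\A(-))$. Then $h(f)$ is injective for every morphism $f$ of diamonds. Moreover, the following are equivalent:
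\begin{enumerate}[label=(\roman*)]
\item $j^\ast\A$ is locally constant.
\item For every diamond $M$, all relative Cauchy evolutions of $h(M)$ are the identity.
\item Every diamond $M$ has a relatively compact, causally convex open subset $U$ such that $h(U)\to h(M)$ is surjective.
\end{enumerate}
These conditions hold if $h(M)$ is a finitely generated BD-algebra for every diamond $M$.
\end{theo}
\begin{proof}
The proof is a deformation argument in the tradition of \cite{FNW,FV}. Let $M=\bbR\times\bbR^{m-1}$ be a diamond with a splitting (G1). Write $\rho$ for the Euclidean norm on the second factor, and put $V_r(t):=\{t\}\times\{\rho<r\}$ and $D_r:=D_M(V_r(0))$. All maps denoted by $\iota$ are induced by inclusions. Every compact subset of $M$ lies in some $D_b$, and every compact subset of $D_r$ lies in some $D_a$ with $a<r$. Hence additivity gives
\begin{equation}\label{eqn:colims}
h(M)=\colim_b h(D_b)\quad,\qquad h(D_r)=\colim_{a<r}h(D_a)\quad.
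\end{equation}

\paragraph{A funnel:} Given $0<a<r<b$, we construct a metric perturbation and a map $\phi:h(D_b)\to h(D_r)$ such that
\begin{equation}\label{eqn:funnel}
\phi\circ\iota=\iota:h(D_a)\to h(D_r)\quad,\qquad \iota\circ\phi=\rce\circ\iota:h(D_b)\to h(M)\quad.
\end{equation}
Choose $a<a_1<a_2<a_3<r$. For small $\delta>0$ we have
\begin{equation}
V_a(0)\subseteq D_M(V_{a_1}(\delta))\quad,\qquad V_{a_1}(\delta)\subseteq D_{a_2}\quad,\qquad V_b(0)\subseteq D_M(V_{b+1}(\delta))\quad.
\end{equation}
Let $s$ bound $|\dd\rho/\dd t|$ along causal curves in $[0,\delta]\times\{a_3\leq\rho\leq b+2\}$. Choose a smooth function $c:[0,\delta]\to(a_3,b+2)$ with $c(0)=r$, $c(\delta)=b+1$ and $c'<-s$ near both endpoints. Let $\chi\geq0$ be a smooth function with compact support in $(0,\delta)\times\{\rho>a_3\}$, equal to $1$ on the part of the hypersurface $\rho=c(t)$ where $c'\geq-s$. Fix $\lambda>\max(0,s+\max c')$.

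Let $g'$ be the pullback of $g$ along the automorphism of $TM$ that fixes spatial vectors and sends $\partial_t+\lambda\chi\,\partial_\rho$ to $\partial_t$. The function $t$ is temporal for $g'$, and $g'=g$ outside a compact set. So $M':=(M,g')$ is globally hyperbolic, with the levels of $t$ as Cauchy surfaces. At a point of the hypersurface $\rho=c(t)$, every $g'$-causal curve satisfies
\begin{equation}
\frac{\dd}{\dd t}\big(\rho-c(t)\big)\geq\lambda\chi-s-c'>0\quad.
\end{equation}
Thus past-directed $g'$-causal curves from $V_{b+1}(\delta)$ stay in $\rho<c(t)$ until they reach $t=0$. This shows that $V_{b+1}(\delta)\subseteq D_{M'}(V_r(0))$.

For small $\eta>0$ we may use $M^+=\{t>\delta-\eta\}$ and $M^-=\{t<\eta\}$ to compute $\rce$. If $V$ is open in the level $t=\delta$, then $D_{M^+}(V)$ embeds by Cauchy morphisms into $D_M(V)$ and $D_{M'}(V)$. This gives a bijection $h(D_M(V))\cong h(D_{M'}(V))$, natural in $V$. The same holds at $t=0$, using $M^-$. We define $\phi$ as the composite
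\begin{equation}
h(D_b)\to h\big(D_M(V_{b+1}(\delta))\big)\cong h\big(D_{M'}(V_{b+1}(\delta))\big)\to h\big(D_{M'}(V_r(0))\big)\cong h(D_r)\quad.
\end{equation}
The second identity in \eqref{eqn:funnel} holds by construction. For the first, note that the flow lines of $\partial_t$ and of $\partial_t+\lambda\chi\,\partial_\rho$ are timelike for $g$ and $g'$ respectively, and are vertical on $\rho\leq a_3$. So, for either metric, the developments of $V_{a_1}(\delta)$ and $V_{a_2}(0)$ lie in $\rho<a_2$. As $g=g'$ on $\rho\leq a_3$, these developments are the same in $M$ and $M'$. Therefore $\phi\circ\iota$ is induced by the inclusions $D_a\subseteq D_M(V_{a_1}(\delta))\subseteq D_{a_2}\subseteq D_r$.

\paragraph{The inclusions $D_r\subset M$:} By \eqref{eqn:colims}, two elements of $h(D_r)$ with the same image in $h(M)$ come from some $h(D_a)$ and agree in some $h(D_b)$. Applying $\phi$ shows that they are equal. So $h(D_r)\to h(M)$ is injective. By \eqref{eqn:funnel}, its image contains the image of $h(D_b)$ under $\rce\circ\iota$, for every $b>r$ and the corresponding funnel. It is therefore surjective if (ii) or (iii) holds.

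\paragraph{General inclusions:} Let $U\in\Dia(M)$ and let $\overline V$ be a smoothly embedded closed ball in a Cauchy surface of $U$, with interior $V$. By (G3) it lies in a Cauchy surface $\Sigma$ of $M$. By the disk theorem there is a diffeomorphism $\Sigma\cong\bbR^{m-1}$ that makes it a round ball. The inclusion $D_U(V)\subseteq D_M(V)$ is Cauchy. So $h(D_U(V))\to h(M)$ is injective, and it is surjective under (ii) or (iii). Any two elements of $h(U)$ come from some $h(D_U(V))$. This proves the injectivity claim and shows that (ii) and (iii) each imply (i).
\sk

Clearly (i) implies (iii). To see that (i) implies (ii), choose a diamond $U$ that is causally disjoint from the support $S$ of the perturbation. One exists because the Cauchy surfaces of $M$ are not compact. Then $U\subseteq M^+\cap M^-$, so $\rce$ fixes the image of $h(U)$, which is all of $h(M)$. Finally, finitely many generators of $h(M)$ come from a single relatively compact region by additivity, which gives (iii).
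\end{proof}


\section{\label{sec:formality}Formality and quantization}
The operad $\O^\hbar$ has one color for each spacetime. On locally constant theories it can be replaced by a local system of operads with a single color. We first set up this replacement.
\sk

A {\it graded operad} $\O$ consists of a complex $\O(\und f)$ for each tuple $\und f=(f_i:M_i\to N)_{i=1}^n$ in $\Dia$, where $n\geq0$. It comes with compositions $\O(\und f)\otimes\O(\und g)\to\O(\und f\circ_i\und g)$, units and permutation actions, such that $\bigoplus_{\und f}\O(\und f)$ is an operad with the diamonds as colors. The graded operad $\mathbf{1}$ is the ground ring on $1$-tuples and zero otherwise. We always work in the $\infty$-category of graded operads {\it under} $\mathbf{1}$. Then $\O(\und f)$ is functorial in the sources and in the target of $\und f$, and every $\O$-algebra has an underlying functor on $\Dia$. We put
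\begin{equation}
\Tot(\O)_N(n):=\colim_{\und U\in(\Dia(N)^n)^{\mathrm{op}}}\O(\und U\to N)\quad.
\end{equation}
We call $\O$ {\it uniform} if $\Tot(\O)$ is locally constant in $N\in\Dia$. A morphism is a {\it local equivalence} if it induces an equivalence on $\Tot$. The ground ring may be any $k$, or $\bbR[\hbar]$ with its weight grading. Both notions are stable under base change.
\sk

The operad $\O^\hbar$, restricted to diamonds, is graded. It is uniform by Lemma~\ref{lem:coend}~(a) and \eqref{eqn:PBW}. A functor $E$ from $\Dia$ to dg operads with one color defines a graded operad $IE$ by $IE(\und f):=E_N(n)$, and $\Tot(IE)\simeq E$. If $E$ is constant with value $\mathsf{P}$, then $IE$-algebras are functors from $\Dia$ to $\mathsf{P}$-algebras. The following is proved in Appendix~\ref{app:loc}.

\begin{propo}\label{propo:loc}
\begin{enumerate}[label=(\alph*)]
\item The functor $I$ has a left adjoint $L$. If $\O$ is uniform, the unit $\O\to IL\O$ is a local equivalence. In particular, $L\O$ is then a local system of operads on $B_m$, with underlying complexes $\Tot(\O)$.
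\item A local equivalence between uniform graded operads induces, by restriction, an equivalence between their $\infty$-categories of locally constant algebras.
\end{enumerate}
\end{propo}

It follows from (a) that $L$ sends local equivalences between uniform operads to equivalences, and that $LIE\simeq E$ for locally constant $E$.

\subsection{\label{subsec:disks}From the AQFT operad to little disks}
\begin{propo}\label{propo:disks}
There is an equivalence $L\O^1\simeq\tau^\ast\D$ of local systems of dg operads on $B_m$.
\end{propo}
\begin{proof}
We pass through the operad $\tP$ of time-orderable prefactorization algebras \cite{BPS}. A {\it time-ordering} of $\und f$ is a total order such that $J^+(f_i(M_i))\cap f_j(M_j)=\emptyset$ whenever $i$ is before $j$. Let $\tP(\und f)$ be a point if a time-ordering exists, and empty otherwise. We construct local equivalences
\begin{equation}
\O^1\longleftarrow C(\tP)\longrightarrow C(\St)\simeq I(\tau^\ast\D)\quad,
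\end{equation}
which proves the claim.

\paragraph{Comparison with $\O^1$:} Two time-orderings of $\und f$ can disagree only on causally disjoint pairs, so they define the same basis element of $\O^1(G(\und f))$. This gives the operad morphism $C(\tP)\to\O^1$ of \cite{BPS}. Conversely, any total order that represents this basis element is a time-ordering.

Fix a diamond $N$. The complex $\Tot(\O^1)_N(n)$ computes the homology of the poset $\mathcal{W}$ of pairs $(\und U,[\sigma])$, where $\und U\in\Dia(N)^n$ and $[\sigma]$ is a basis element of $\O^1(G(\und U))$. Our morphism is induced by the inclusion of the subposet $\mathcal{T}\subseteq\mathcal{W}$ of time-orderable tuples with their time-orderings. For each total order $\sigma$, let $\mathcal{W}_\sigma$ be the set of all pairs $(\und U,[\sigma])$. These subposets are downward closed and cover $\mathcal{W}$, so their nerves cover its nerve. For a non-empty set $A$ of total orders with union $R$, we have
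\begin{equation}
\bigcap_{\sigma\in A}\mathcal{W}_\sigma\cong\Z_{R^s}(N)\quad,\qquad \mathcal{T}\cap\bigcap_{\sigma\in A}\mathcal{W}_\sigma\cong\Z_R(N)\quad.
\end{equation}
The inclusion of the second poset into the first is a weak equivalence by Lemma~\ref{lem:conf}~(a) and (b). By Mayer-Vietoris, so is $\mathcal{T}\subseteq\mathcal{W}$.

\paragraph{Comparison with isotopies:} We use a variant of Steiner's operad \cite{Ste}. Let $\St(\und f)$ be the space of tuples of paths $(e^i_u)_{u\in[0,1]}$ of smooth embeddings $M_i\to N$, such that $e^i_1=f_i$ and the $e^i_0$ have disjoint images. Composing pointwise in $u$ makes $\St$ a graded operad in spaces. Constant paths define a morphism $\tP\to\St$.

To see that it is a local equivalence, consider the evaluation maps
\begin{equation}\label{eqn:ev}
\St(\und U\to N)\times\prod_iU_i\longrightarrow\Conf_n(N)\quad,\qquad(\und e,\und x)\longmapsto\big(e^i_0(x_i)\big)_i\quad.
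\end{equation}
They define a map out of the homotopy coend of $\St$ with $\und U\mapsto\prod_iU_i$. This coend is equivalent to $\hocolim\St$, because the $U_i$ are contractible. The same applies to $\tP$.

For $\tP$, the resulting map to $\Conf_n(N)$ is the equivalence of Lemma~\ref{lem:conf}~(a). Indeed, $\Conf_n(N)$ is the union of the $Z_\sigma(N)$, since distinct points can be ordered by decreasing time. For $\St$, recall that spaces of embeddings of disjoint balls are equivalent to framed configuration spaces. Hence $\St(\und U\to N)$ is equivalent to the homotopy fiber of $\Conf_n(N)\to N^n$. As $N$ is contractible, each map \eqref{eqn:ev} is an equivalence. So $\St$ is locally constant in $\und U$, and the map from the coend is an equivalence as well.

\paragraph{Identification of $\St$:} For a topological category $\mathbf{C}$, let $\mathbf{C}^\sqcup$ be the operad with operations $\prod_i\mathbf{C}(M_i,N)$. An operad $\mathsf{Q}$ with a unique operation of arity zero in each color maps to $\mathsf{Q}_1^\sqcup$, where $\mathsf{Q}_1$ is its category of unary operations. Let $\Emb$ be the operad of oriented smooth embeddings $\bigsqcup_iM_i\to N$ of diamonds. By definition,
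\begin{equation}
\St=\Emb\times^h_{\Emb_1^\sqcup}\Dia^\sqcup\quad.
\end{equation}
Regard the framed little disks operad $\mathsf{fD}=\Dm\rtimes\SO(m)$ as an operad with the same colors, whose operations do not depend on the colors. The diffeomorphisms chosen for \eqref{eqn:tau} give a weak equivalence $\mathsf{fD}\to\Emb$.

Put $\mathbf{U}:=\mathsf{fD}_1\times^h_{\Emb_1}\Dia$. The projection $\mathbf{U}\to\Dia$ is a weak equivalence of topological categories, and the functor $\mathbf{U}\to\mathsf{fD}_1\to\SO(m)$ represents $\tau$. We obtain weak equivalences of operads over $\Dia^\sqcup$,
\begin{equation}
\St\longleftarrow\mathsf{fD}\times^h_{\mathsf{fD}_1^\sqcup}\mathbf{U}^\sqcup\longrightarrow\mathsf{fD}\times^h_{\SO(m)^\sqcup}\mathbf{U}^\sqcup\longleftarrow\Dm\rtimes\mathbf{U}\quad.
\end{equation}
The last operad has operations $\Dm(n)\times\prod_i\mathbf{U}(M_i,N)$, with $\mathbf{U}$ acting on $\Dm$ by rotations. Since $\mathbf{U}\simeq\Dia$, this action is equivalent to the restriction of an ordinary functor $E$ from $\Dia$ to topological operads, and $C(E)\simeq\tau^\ast\D$. Hence $C(\St)\simeq C(\Dm\rtimes\mathbf{U})\simeq I(\tau^\ast\D)$.

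The unary parts of these graded operads have cohomology only in degree $0$. Maps from $\mathbf{1}$ to them therefore form a discrete space and are determined on $H^0$. So the equivalence is one of graded operads under $\mathbf{1}$.
\end{proof}

\subsection{\label{subsec:anomaly}Cancellation of the framing anomaly}
\begin{lem}\label{lem:vanish}
The class $\tau^\ast\theta\in H^\bullet(B_m;\bbR)$ vanishes.
\end{lem}
\begin{proof}
Let $m$ be even, and let $T^+N\subset TN$ be the bundle of future-directed timelike vectors. It is functorial in $N$ and has convex fibers, so $\hocolim_NT^+N\simeq B_m$. Over this space the bundle classified by $\tau$ has a tautological nowhere vanishing section. Hence its Euler class is zero.
\sk

Let $m\geq3$ be odd. The space $\hocolim_NN$ is the realization of the simplicial manifold
\begin{equation}
X_q=\bigsqcup_{N_0\to\cdots\to N_q}N_0\quad,
\end{equation}
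and our bundle is the realization of $TX_\bullet$. All structure maps of $X_\bullet$ are local isometries. So the Levi-Civita connections, pulled back to $\Delta^q\times X_q$, form a connection on the simplicial bundle $TX_\bullet$. By simplicial Chern-Weil theory \cite{Dup}, $\tau^\ast\theta$ is represented by the corresponding Pontryagin forms on the spaces $\Delta^q\times X_q$. These forms are pulled back from the $m$-dimensional manifolds $X_q$ and have degree $2m-2>m$. Hence they are zero.
\end{proof}

For odd $m$, the lemma does not provide a lift of $\tau$ to $BK$. It provides one at the level of real cochains, and this suffices.

\begin{propo}\label{propo:const}
The local system $\tau^\ast\D$ is equivalent to the constant local system with value $\Pm$.
\end{propo}
\begin{proof}
For a space $X$, let $\Omega(X)$ be its commutative algebra of real cochains. This is the endomorphism algebra of the unit in the symmetric monoidal $\infty$-category of local systems of complexes on $X$. There is thus a symmetric monoidal functor, natural in $X$, from perfect $\Omega(X)$-modules to local systems. It is fully faithful, and its image is the thick subcategory generated by the unit.

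The space $B\SO(m)$ is simply connected and each $\Dm(n)$ has finite-dimensional homology. So, by its Postnikov filtration, each $\D(n)$ lies in this thick subcategory. Hence $\D$ comes from an operad $\mathcal{E}$ in perfect $\Omega(B\SO(m))$-modules, and pullbacks of $\D$ come from base changes of $\mathcal{E}$. Theorem~\ref{th:KW} and full faithfulness give
\begin{equation}\label{eqn:basechange}
\mathcal{E}\otimes_{\Omega(B\SO(m))}\Omega(BK)\simeq\Pm\otimes\Omega(BK)\quad.
\end{equation}

The algebras $\Omega(B\SO(m))$ and $\Omega(BK)$ are equivalent to their cohomologies and are free. Homotopy classes of maps out of them are therefore determined by the cohomology classes of the images of the generators, which can be prescribed freely. Define $\psi:\Omega(BK)\to\Omega(B_m)$ by $p_i\mapsto\tau^\ast p_i$. By Lemma~\ref{lem:vanish}, the map $\tau^\ast$ is homotopic to the composite
\begin{equation}
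\Omega(B\SO(m))\longrightarrow\Omega(BK)\stackrel{\psi}{\longrightarrow}\Omega(B_m)\quad.
\end{equation}
The claim follows by base change of \eqref{eqn:basechange} along $\psi$.
\end{proof}

We fix such an equivalence. After composing with an automorphism of $\Pm$ on each component of $B_m$, we may assume that it induces the standard identification on cohomology.

\begin{rem}
For even $m$ the Riemannian analog of Proposition~\ref{propo:const} is false. Replace diamonds by oriented Riemannian manifolds diffeomorphic to $\bbR^m$. The open balls in the round sphere give a map from $S^m$ to the corresponding classifying space, on which the Euler class evaluates to $2$. The Euler class is the $k$-invariant of $\D(2)$, the chain complex of the universal sphere bundle. So the pullback of $\D(2)$ is not constant.
\end{rem}

\subsection{\label{subsec:quant}Classification and quantization}
We now restore $\hbar$. In $\Pm$ we again give the bracket weight $1$.

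\begin{propo}\label{propo:formal}
There is a weight-preserving local equivalence $q:\O^\hbar\to I(\Pm\otimes\bbR[\hbar])$ of graded operads over $\bbR[\hbar]$.
\end{propo}
\begin{proof}
Put $E:=L\O^\hbar$. We compute its cohomology from \eqref{eqn:PBW}, the K\"unneth formula and Lemma~\ref{lem:coend}~(b), with $X=\bbR$ and $\Sigma=\bbR^{m-1}$. A block $S$ of a partition contributes only in degree $-(|S|-1)(m-1)$. Therefore:
\begin{itemize}
\item[$(\ast)$] The cohomology of $E_N(n)$ is a free $\bbR[\hbar]$-module, whose generators of weight $w$ have degree $-w(m-1)$.
\end{itemize}

For a weight-graded complex $V$ of $\bbR[\hbar]$-modules, let $\Tr\,V\subseteq V$ be obtained by applying the truncation $\tau^{\leq-w(m-1)}$ to the part of weight $w$, for all integers $w$. This is a submodule because $\hbar$ lowers the weight. The functor $\Tr$ is lax symmetric monoidal and preserves quasi-isomorphisms, so it acts on local systems of operads. Consider
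\begin{equation}\label{eqn:Rees}
E\longleftarrow\Tr\,E\longrightarrow\Tr\big(E[\hbar^{-1}]\big)\quad.
\end{equation}
By $(\ast)$, the weight $w$ cohomology of $E$ comes from the generators of weight at least $w$, while that of $E[\hbar^{-1}]$ comes from all generators. Since $m\geq2$, the generators of weight at least $w$ are exactly those of degree at most $-w(m-1)$. So both maps in \eqref{eqn:Rees} are equivalences.

Because of the weight grading, $E[\hbar^{-1}]\cong E^1\otimes\bbR[\hbar^{\pm1}]$, where $E^1$ is the specialization of $E$ at $\hbar=1$, placed in weight $0$. Specializing the local equivalence $\O^\hbar\to IE$ shows that $E^1\simeq L\O^1$. By Propositions~\ref{propo:disks} and~\ref{propo:const}, $E^1$ is constant with value $\Pm$. Hence $E$ is constant with value
\begin{equation}
\Tr\big(\Pm\otimes\bbR[\hbar^{\pm1}]\big)=\bigoplus_{w\geq0}\hbar^{-w}\,\Pm^{(w)}\otimes\bbR[\hbar]\;\cong\;\Pm\otimes\bbR[\hbar]\quad.
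\end{equation}
Here $\Pm^{(w)}$ is the part with $w$ brackets, and the last isomorphism rescales the bracket by $\hbar$. We let $q$ be the unit $\O^\hbar\to IE$ followed by this equivalence.
\end{proof}

\begin{theo}\label{th:main}
Let $m\geq2$. For every commutative $\bbR$-algebra $k$ and every $\hbar\in k$, there is an equivalence of $\infty$-categories
\begin{equation}
\TFT(k,\hbar)\;\simeq\;\Fun\big(B_m,\Alg_{\Pm}(k)\big)\quad.
\end{equation}
These equivalences are compatible with base change in $(k,\hbar)$, and they preserve the underlying functors $\Dia\to\Ch_k$. For $\hbar=0$ the equivalence also preserves the underlying commutative algebras on diamonds, and it does not depend on the trivialization chosen in Subsection~\ref{subsec:anomaly}.
\end{theo}
\begin{proof}
By Proposition~\ref{propo:ext}~(a), the left-hand side consists of the locally constant algebras over $\O^\hbar\otimes_{\bbR[\hbar]}k$ on $\Dia$. The right-hand side consists of the locally constant algebras over $I(\Pm\otimes k)$. The base change of $q$ is a local equivalence between these operads, so Proposition~\ref{propo:loc}~(b) gives the equivalence. Its inverse is $j_!\,q^\ast$. Both $q^\ast$ and $j_!$ commute with base change. The underlying functors on $\Dia$ are preserved because $q$ is a morphism under $\mathbf{1}$.
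\sk

By $(\ast)$, the weight $w$ part of $L\O^0$ has cohomology only in degree $-w(m-1)$. Weight-preserving maps between such objects form discrete spaces and are determined on cohomology. By our normalization, the reduction of $q$ modulo $\hbar$ is thus independent of the trivialization. In weight $0$, both $\O^0$ and $I\Pm$ are the graded operad of functors to commutative algebras, and $q$ is the identity there.
\end{proof}

A {\it quantization of order $r$} of a classical theory $\A$ over $\bbC$ is a field theory over $(k_r,\hbar)$, where $k_r:=\bbC[\hbar]/(\hbar^{r+1})$, together with an equivalence between its reduction modulo $\hbar$ and $\A$. A {\it classical deformation of order $r$} is defined in the same way, with a field theory over $(k_r,0)$. Neither is assumed to be topological.

\begin{cor}\label{cor:quant}
Let $m\geq2$ and let $\A$ be a classical topological field theory over $\bbC$.
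\begin{enumerate}[label=(\alph*)]
\item There is a topological field theory $\A_\hbar$ over $(\bbC[\hbar],\hbar)$, depending functorially on $\A$, whose reduction modulo $\hbar$ is $\A$. On diamonds, $\A_\hbar\simeq\A\otimes\bbC[\hbar]$ as a functor to complexes. Specializing $\hbar$ to any non-zero complex number gives an AQFT on $\Loc$ that satisfies Einstein causality and the time-slice axiom.
\item For each non-zero value of $\hbar$, this construction is an equivalence from classical topological field theories to topological AQFTs.
\item The space of quantizations of order $r$ of $\A$ is equivalent to the space of its classical deformations of order $r$, compatibly for all $r$.
\end{enumerate}
In particular, this applies to every additive classical theory that satisfies descent and the time-slice axiom and has finitely generated cohomology on diamonds.
\end{cor}
\begin{proof}
Let $P$ be the local system of $\Pm$-algebras that corresponds to $\A$, and let $\A_\hbar$ correspond to $P\otimes\bbC[\hbar]$. Items (a) and (b) follow from Theorem~\ref{th:main} and Proposition~\ref{propo:ext}~(b). Since the $\infty$-categories are presented by strict algebras, we obtain strict functors on which Einstein causality holds exactly.

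For (c), reduction from $k_r$ to $\bbC$ detects equivalences, because $\hbar$ is nilpotent, and it commutes with $j^\ast$ and $j_!$. So all quantizations and classical deformations of $\A$ are topological. By Theorem~\ref{th:main}, both spaces are equivalent to the space of deformations of $P$ over $k_r$. The last statement follows from Theorem~\ref{th:rce}.
\end{proof}

\begin{ex}[AKSZ theories]\label{ex:AKSZ}
Let $P$ be any $\Pm$-algebra, regarded as a constant local system. By Theorem~\ref{th:main} and Proposition~\ref{propo:ext}~(c), the corresponding classical theory has the commutative algebras of observables
\begin{equation}
\A(M)\simeq\colim_{\Dia(M)}P\simeq M\otimes P\quad.
\end{equation}
These are the functions on the derived space of locally constant maps $M\to\mathrm{Spec}\,P$, which is the solution space of the AKSZ model with target $\mathrm{Spec}\,P$.

The bracket is the transgression of that of $P$. Let $\int_\alpha a$ denote the image of a homology class $\alpha$ of $\Sigma$ and a class $a\in H^\bullet(P)$ under $C(M)\otimes P\to M\otimes P$. Brackets of such classes factor through the map $\Lie\langle M;P\rangle\to\A(M)$ in arity $2$. By Lemma~\ref{lem:coend}~(c) this map is determined by its restriction to diamonds, where it is the bracket of $P$. The Thom isomorphism \eqref{eqn:Thom} then gives
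\begin{equation}
\Big\{\int_\alpha a,\int_\beta b\Big\}=\pm\int_{\alpha\cap\beta}\{a,b\}\quad,
\end{equation}
with $\alpha\cap\beta$ the intersection product on $\Sigma$. Theorem~\ref{th:main} quantizes all these theories on $\Loc$. The bracket of $P$ may be degenerate, and no unimodularity or finiteness condition is needed.
\end{ex}

\begin{ex}[Interacting gauge theories]
Perturbation theory in a coupling constant $\kappa$ is obtained by working over $\bbC[\kappa]/(\kappa^{r+1})$, compatibly for all $r$. Let $m=3$, and let $\mathfrak{g}$ be a finite-dimensional Lie algebra with an invariant non-degenerate symmetric form. Take $P=\Sym(\mathfrak{g}^\ast[-1])$, with the bracket given by the inverse form and with $\kappa$ times the Chevalley-Eilenberg differential. Then Example~\ref{ex:AKSZ} is perturbative non-abelian Chern-Simons theory. At $\kappa=0$, Poincar\'e duality identifies its observables with $\Sym(\Omega^\bullet_{\mathrm{c}}(M)[2]\otimes\mathfrak{g}^\ast)$, as for the linear theory in \cite{BMS}.

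In the same way, $\Sym(\mathfrak{g}^\ast[-1]\oplus\mathfrak{g}[2-m])$ gives non-abelian BF theory in dimension $m$. For $m=2$, polynomial polyvector fields with differential $\kappa[\pi,-]$ give the Poisson sigma model of a polynomial Poisson structure $\pi$. Each of these theories is thus quantized as an AQFT on all of $\Loc$, to all orders in $\kappa$ and exactly in $\hbar$.
\end{ex}


\appendix

\section{\label{app:loc}Locally constant algebras over graded operads}
This appendix proves Proposition~\ref{propo:loc}. The $\infty$-category of graded operads under $\mathbf{1}$ is presented by strict graded operads under a cofibrant replacement of $\mathbf{1}$. The replacement changes neither the $\infty$-categories of modules nor derived coends, so we suppress it.
\sk

We use one observation repeatedly. Let $N$ be a diamond, let $S$ be a contravariant functor on $\Dia(N)^n$, and let $X_1,\dots,X_n$ be locally constant functors on $\Dia$. Since $N$ is terminal in $\Dia(N)$, each $X_i$ restricts to a functor on $\Dia(N)$ that is equivalent to the constant functor $X_i(N)$. Hence
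\begin{equation}\label{eqn:obs}
S\otimes_{\Dia(N)^n}(X_1\boxtimes\cdots\boxtimes X_n)\;\simeq\;\big(\colim S\big)\otimes X_1(N)\otimes\cdots\otimes X_n(N)\quad.
\end{equation}

\paragraph{Proof of item (a):} Consider the category of tuples $\und f$ in $\Dia$, with morphisms given by post-composition, by pre-composition in each entry and by permutations. A {\it collection} is a functor from this category to complexes. Every graded operad has an underlying collection, and $\Tot$, $I$ and uniformity make sense for collections.

The functor $\und f\mapsto(N,n)$ is a cocartesian fibration, with fibers equivalent to $(\Dia(N)^n)^{\mathrm{op}}$. So $\Tot$ is left Kan extension along this functor, and it is left adjoint to $I$ on collections. On operads, $I$ preserves limits and filtered colimits, so it has a left adjoint $L$. Write $\mathbb{F}$ for the free graded operad on a collection, and also for the free operad on a symmetric sequence. Comparing right adjoints gives $L\,\mathbb{F}(S)\simeq\mathbb{F}(\Tot\,S)$.

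We have to show that the natural map $\Tot(\O)\to L\O$ is an equivalence for uniform $\O$. First let $\O=\mathbb{F}(S)$, with $S$ a uniform collection. Then $\O$ is a sum, over rooted trees $T$, of the coinvariants under $\mathrm{Aut}(T)$ of collections $S(T)$. The latter is obtained by placing $S$ at each vertex of $T$ and forming the coend over $\Dia$ along each internal edge. The trivial tree gives $\mathbf{1}$, and $\Tot(\mathbf{1})$ is the ground ring in arity $1$. If $T$ is obtained by grafting $T_1,\dots,T_n$ onto a root vertex, then
\begin{equation}
\Tot(S(T))_N\simeq S(\und U\to N)\otimes_{\und U\in\Dia(N)^n}\Big(\Tot(S(T_1))_{U_1}\otimes\cdots\otimes\Tot(S(T_n))_{U_n}\Big)\quad.
\end{equation}
By induction and \eqref{eqn:obs}, $\Tot(S(T))_N$ is the tensor product of the complexes $\Tot(S)_N$ over the vertices of $T$. In particular it is locally constant in $N$. Hence $\Tot\,\mathbb{F}(S)\to\mathbb{F}(\Tot\,S)$ is an equivalence, and $\mathbb{F}(S)$ is again uniform.

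It follows that the bar resolution of a uniform graded operad consists of free graded operads on uniform collections. Both $\Tot$ and $L$ commute with geometric realizations, which proves (a).

\paragraph{Proof of item (b):} Let $\varphi:\O\to\O'$ be a local equivalence of uniform graded operads. The restriction functor $\varphi^\ast$ detects equivalences, preserves geometric realizations and has a left adjoint $\varphi_!$. By \eqref{eqn:obs}, the free $\O$-algebra on a locally constant functor $X$ is
\begin{equation}
N\longmapsto\bigoplus_{n\geq0}\big(\Tot(\O)_N(n)\otimes X(N)^{\otimes n}\big)_{\Sigma_n}\quad.
\end{equation}
This is locally constant, and $\varphi_!$ sends it to the algebra given by the same formula for $\O'$. So the unit $\id\to\varphi^\ast\varphi_!$ is an equivalence on such algebras. By bar resolutions, $\varphi_!$ preserves locally constant algebras and the unit is an equivalence on all of them. Since $\varphi^\ast$ detects equivalences, the triangle identity shows that the counit is an equivalence on locally constant algebras too. \qed


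\end{document}
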